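# Weak order and the homological invariants of ASM varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escobar, Klein and Weigandt read the codimension of an ASM variety from weak order. We describe every Ext module of its coordinate ring in terms of weak order. This gives formulas for depth and regularity, a characterization of the Cohen–Macaulay ASM varieties, and a proof of the direct-sum conjecture of Axelrod-Freed, Hao, Kendall, Klein and Luo. We also prove that the depth depends on the characteristic and that computing the codimension is NP-hard.

## 1. Introduction

Fix a field $\kappa$ and let $R=\kappa[\mathrm{Mat}_n]$. For an $n\times n$ alternating sign matrix (ASM) $A$, put $r_A(i,j)=\sum_{a\le i,\,b\le j}A_{ab}$. The ASM variety $X_A$, with ideal $I_A$, consists of the matrices whose northwest $i\times j$ submatrix has rank at most $r_A(i,j)$ for all $i,j$. Bruhat order is defined by $A\le B$ if $r_A\ge r_B$.

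The Hamaker–Reiner operator $\pi_i$ [HR, EKW] makes row $i$ of $r_A$ as large as possible and fixes the other rows:
$$r_{\pi_iA}(i,j)=\min\{r_A(i-1,j)+1,\ r_A(i+1,j)\}.\tag{1}$$
The covers of *weak order* are $\pi_iA\prec A$ for $\pi_iA\ne A$. A *weak chain to $A$* is a saturated chain from the identity $\mathrm{id}$ to $A$ in this order.

### Previous results

- Escobar, Klein and Weigandt proved that $\operatorname{codim}X_A$ is the length of a shortest weak chain to $A$ [EKW, Theorem 3.17].
- Defant proved their Conjecture 3.21: if all weak chains to $A$ have the same length, then $X_A$ is Cohen–Macaulay [D, Theorem 1.3]. This condition is not necessary, and he records the characterization of Cohen–Macaulay ASM varieties as open.
- Axelrod-Freed, Hao, Kendall, Klein and Luo [AHKKL] observed that Cohen–Macaulayness can be tested on the antidiagonal initial ideal. They proved that codimension is additive under direct sums. They conjectured that $X_{A\oplus B}$ is Cohen–Macaulay if and only if $X_A$ and $X_B$ are, and proved one direction. The other was left open even for $A=(1)$.
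- For permutations, Pechenik, Speyer and Weigandt [PSW] proved $\operatorname{reg}R/I_w=\operatorname{raj}(w)-\ell(w)$. Here $\operatorname{raj}(w)=\sum_i(n+1-i-\lambda_i)$, where $\lambda_i$ is the length of a longest increasing subsequence of $w$ starting at position $i$.

### New results

For a word $P=(a_1,\dots,a_k)$ put $\pi_P=\pi_{a_1}\circ\cdots\circ\pi_{a_k}$. Let $Q$ be a reduced word for $w\in S_n$. The subwords $P$ of $Q$ with $\pi_PA=\mathrm{id}$ span a cochain complex, graded by length, whose differential inserts a letter. Write $H^k(A,w)$ for its cohomology. Put $\omega_w=\operatorname{Ext}_R^{\ell(w)}(R/I_w,R)$, a shift of the canonical module of $R/I_w$.

**Theorem A.** For every ASM $A$ and every $k$, the graded module $\operatorname{Ext}^k_R(R/I_A,R)$ has a finite filtration with associated graded module
$$\bigoplus_{w\in S_n}H^k(A,w)\otimes_\kappa\omega_w .$$
If $H^k(A,w)\neq0$, then there is a weak chain to $A$ of length exactly $k$.

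**Corollary B.** Let $(k,w)$ range over the pairs with $H^k(A,w)\ne0$.

1. We have $\operatorname{codim}X_A=\min k$, $\ \operatorname{pd}R/I_A=\max k$, and $\operatorname{reg}R/I_A=\max(\operatorname{raj}(w)-k)$.
2. If $L_{\min}$ and $L_{\max}$ are the extreme lengths of weak chains to $A$, then
$$L_{\min}=\operatorname{codim}X_A\le \operatorname{pd}R/I_A\le L_{\max}.$$
3. The variety $X_A$ is Cohen–Macaulay if and only if the Bruhat poset $\{w\in S_n:w\ge A\}$ is Cohen–Macaulay over $\kappa$.
4. Projective dimension is additive under direct sums. In particular, the conjecture of [AHKKL] holds.

Part 2 contains both the codimension theorem of [EKW] and Defant's theorem. The next two results limit how far these formulas can be simplified.

**Theorem C.** Given an ASM $A$ and an integer $c$, deciding whether $\operatorname{codim}X_A\le c$ is NP-complete.

For a graph $\Gamma=(V,E)$, let $\rho_\kappa(\Gamma)$ be the regularity of the quotient of $\kappa[V]$ by the edge ideal.

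**Theorem D.** Let $\Gamma$ be a bipartite graph without isolated vertices. There are an ASM $A$ and a permutation $u$, both of size $|V|+4|E|$, such that over every field
$$\operatorname{pd}R/I_A=\ell(u)+3|E|+\rho_\kappa(\Gamma).$$
Consequently, let $g$ be any finitely supported function from the primes to $\mathbb Z_{\ge0}$. Then there is an ASM variety whose depth in characteristic $p$ is exactly $g(p)$ less than in characteristic $0$, for every $p$.

Thus depth, unlike codimension, has no field-independent formula. We do not decide whether the Cohen–Macaulay property itself depends on the field.

**Sources of the methods.** The spectral sequence in §3 follows the poset decompositions of local cohomology in [AGZ, BBR]. The recursion (2) is the vertex decomposition of subword complexes from [KM04], also used in [D].

## 2. Preliminaries

A *filter* is an upward closed subset $U$ of Bruhat order on $S_n$. Put $U_A=\{w\in S_n:w\ge A\}$ and $I_U=\bigcap_{w\in U}I_w$. The *Demazure product* $\delta(P)$ of a word $P$ is the permutation such that $P$ contains a reduced word for $v$ exactly when $v\le\delta(P)$ [KM04]. We use the following known facts.

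- **(F1)** The ring $R/I_w$ is a Cohen–Macaulay domain of codimension $\ell(w)$ [F]. Also $I_A=I_{U_A}$, so $\operatorname{codim}X_A=\min_{w\ge A}\ell(w)$ [W, Proposition 5.4].
- **(F2)** Fix an antidiagonal term order. Each monomial $m$ determines a word $P_m$, read from the variables not dividing $m$, such that $m\notin\operatorname{in}(I_v)$ if and only if $v\le\delta(P_m)$ [KM05, Theorem B].
- **(F3)** We have $\pi_PA=\mathrm{id}$ if and only if $\delta(P)\ge A$ [EKW, proof of Theorem 3.17(1)]. For $v\in S_n$, $\pi_iv$ is the shorter of $v$ and $vs_i$.
- **(F4)** The order complex of an open Bruhat interval $(v,w)$ is homeomorphic to a sphere of dimension $\ell(w)-\ell(v)-2$ [BB, Theorem 2.7.7].
- **(F5)** The functions $r_A$ are exactly the functions on $\{0,\dots,n\}^2$ that agree with $\min(i,j)$ on the boundary and increase by $0$ or $1$ at each step [RR, Lemma 1].

Let $\mathcal F$ be an upward closed family of subsets of a finite ordered set. Write $K(\mathcal F)$ for the complex with basis $\mathcal F$, graded by cardinality, with
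$$dF=\sum_{t\notin F}(-1)^{|\{s\in F:s<t\}|}\,(F\cup t).$$
It is acyclic if membership in $\mathcal F$ is independent of some element.

Regard subwords as sets of positions, and put
$$K(U,Q)=K(\{P\subseteq Q:\delta(P)\in U\}),\qquad K(A,Q)=K(U_A,Q).$$
By (F3), $K(A,Q)$ is the complex of the introduction.

## 3. Proofs of Theorem A and Corollary B

**Lemma 1.** (a) If $H^k(K(A,Q))\ne0$, then there is a weak chain to $A$ of length $k$.

(b) Let $v\in S_n$ and let $Q$ be a reduced word for $w$. If $v\neq w$, then $K(v,Q)$ is acyclic. If $v=w$, it is $\kappa$ in degree $\ell(w)$.

*Proof.* Both claims are clear for the empty word. Let $Q=(Q',i)$. If $\pi_iA=A$, the last letter is irrelevant to the condition $\pi_PA=\mathrm{id}$, so $K(A,Q)$ is acyclic. In general, separating the subwords that use the last letter gives an exact sequence
$$0\to K(\pi_iA,Q')[-1]\to K(A,Q)\to K(A,Q')\to0.\tag{2}$$
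Part (a) follows by induction.

In (b), the case $v=w$ is clear. So assume $v\ne w$ and $\pi_iv=vs_i<v$. The word $Q'$ is reduced for $ws_i$. We have $vs_i\ne ws_i$. Also $v\ne ws_i$, because $v$ has a descent at $i$ and $ws_i$ does not. By induction both outer terms of (2) are acyclic. ∎

**Proposition 2.** Let $U$ be a filter and $Q$ a reduced word for $w$. If $w\notin U$, then $K(U,Q)=0$. If $w\in U$, then
$$H^k(K(U,Q))\cong\widetilde H_{\ell(w)-k-1}(U_{<w};\kappa),$$
where $\widetilde H_{-1}(\emptyset)=\kappa$. We may therefore write $H^k(U,w)$ for this cohomology.

*Proof.* The first claim is clear. For the second, consider
$$\cdots\to\bigoplus_{v_0<v_1\text{ in }U}K(v_1,Q)\to\bigoplus_{v_0\in U}K(v_0,Q)\to K(U,Q)\to0 .$$
A chain $v_0<\dots<v_p$ carries $K(v_p,Q)$. The maps are the simplicial boundary maps combined with the inclusions $K(v',Q)\subseteq K(v,Q)$ for $v\le v'$.

The strand of a subword $P$ is zero if $\delta(P)\notin U$. Otherwise it is the augmented chain complex of $U_{\le\delta(P)}$, a poset with a greatest element. So the sequence is exact.

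Now take the cohomology of each $K(v_p,Q)$ first. By Lemma 1(b), only the chains with $v_p=w$ survive, each in total degree $\ell(w)-p$. They form the augmented chain complex of $U_{<w}$, in which such a chain has dimension $p-1$. ∎

**Proof of Theorem A.** The last assertion is Lemma 1(a). We prove the first for every nonempty filter $U$, with $I_U$ in place of $I_A$.

Put $B^p=\bigoplus_{v_0<\dots<v_p\text{ in }U}R/I_{v_p}$. The simplicial coboundary and the quotient maps give a complex
$$R\to B^0\to B^1\to\cdots .$$
Filter each term by the images of the spans of the monomials $\le m$ in an antidiagonal term order. This filtration is finite in each degree. By (F2), its layer at $m$ is the augmented cochain complex of $U_{\le\delta(P_m)}$. That poset is empty or has a greatest element. Hence every layer, and so the complex itself, is exact at each $B^p$. The kernel of $R\to B^0$ is $I_U$, so $B^\bullet$ resolves $R/I_U$.

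We obtain a spectral sequence of graded modules
$$E_1^{-p,q}=\operatorname{Ext}^q_R(B^p,R)\ \Longrightarrow\ \operatorname{Ext}_R^{q-p}(R/I_U,R).$$
By (F1), $E_1^{-p,q}$ is the sum of $\omega_{v_p}$ over the chains with $\ell(v_p)=q$. In $d_1$, deleting $v_p$ contributes zero, since it changes the length of the top element. Deleting any other element contributes $\pm1$. Hence, by Proposition 2,
$$E_2^{-p,q}=\bigoplus_{w\in U,\ \ell(w)=q}\widetilde H_{p-1}(U_{<w})\otimes\omega_w=\bigoplus_{\ell(w)=q}H^{q-p}(U,w)\otimes\omega_w .$$

Every later differential strictly lowers $q$. If $\ell(v)<\ell(w)$, then $\operatorname{Hom}_R(\omega_w,\omega_v)=0$. Indeed, $I_w$ kills $\omega_w$, the only associated prime of $\omega_v$ is $I_v$, and $I_w\not\subseteq I_v$. So $E_2=E_\infty$. ∎

**Proof of Corollary B.** (1) Codimension and projective dimension are the least and greatest $k$ with $\operatorname{Ext}^k_R(R/I_A,R)\ne0$. By local duality,
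$$\operatorname{reg}M=\max_k\big(-k-\operatorname{indeg}\operatorname{Ext}^k_R(M,R)\big),$$
where indeg is the least degree of a nonzero element. Taking $M=R/I_w$ and using [PSW] gives $-\operatorname{indeg}\omega_w=\operatorname{raj}(w)$. Now take $M=R/I_A$.

(2) By Theorem A, both $\operatorname{codim}X_A$ and $\operatorname{pd}R/I_A$ are lengths of weak chains to $A$. By (F1) and (F3), no weak chain is shorter than $\operatorname{codim}X_A$.

(3) Let $U=U_A$ and $c=\operatorname{codim}X_A$. Each of the two conditions forces all minimal elements of $U$ to have length $c$, so assume this. Then $\dim U_{<w}=\ell(w)-c-1$ for $w\in U$. By (1) and Proposition 2, $X_A$ is Cohen–Macaulay if and only if every $U_{<w}$ has reduced homology only in its top dimension.

The poset $U$ is Cohen–Macaulay if and only if the same holds for all open intervals of $U\cup\{\hat0,\hat1\}$. Each interval other than the $U_{<w}$ is empty, a cone, or a sphere by (F4). So the two conditions agree.

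(4) Let $A$ and $B$ have sizes $m$ and $m'$. By equation (1), $\pi_m$ fixes $A\oplus B$, and each other $\pi_i$ acts on one summand. So $K(A\oplus B,Q)$ is acyclic whenever $Q$ contains the letter $m$. For $w=v\oplus v'\in S_m\times S_{m'}$, concatenating reduced words gives
$$H^*(A\oplus B,w)=H^*(A,v)\otimes H^*(B,v').$$
Thus pd and codim are both additive. So is the nonnegative defect $\operatorname{pd}-\operatorname{codim}$, which vanishes exactly in the Cohen–Macaulay case. ∎

## 4. ASMs from bipartite graphs

We call the $1$'s of a permutation matrix *dots*, and the arguments of its rank function *cells*.

**Lemma 3.** Suppose a system of inequalities $r_v(g_t,h_t)\le m_t$ has a solution $v\in S_n$. Then its solution set is $U_A$ for an ASM $A$ computable in polynomial time.

*Proof.* Put
$$r(i,j)=\min\Big\{i,\ j,\ \min_t\big(m_t+(i-g_t)_++(j-h_t)_+\big)\Big\}.$$
A permutation $v$ is a solution if and only if $r_v\le r$. The increments of $r$ are $0$ or $1$. The existence of a solution forces $r=\min(i,j)$ on the boundary. Apply (F5). ∎

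### 4.1. Fans

A *fan* in a permutation $w$ consists of an *apex* dot $(g_{d+1},h_0)$ and *leaf* dots $(g_k,h_k)$, $1\le k\le d$, where
$$g_1>\dots>g_{d+1},\qquad h_0<\dots<h_d,$$
and where the bounding box of these dots contains no other dot.

For $J\subseteq[d]$, *flipping $J$* rearranges the apex and the leaves in $J$ into a decreasing pattern on the same rows and columns. Call the result $w^J$. Let $D_k=[g_{d+1},g_k)\times[h_0,h_k)$. The *core* of the fan is the nonempty set of cells $\bigcap_kD_k$.

We also allow the $180^\circ$ rotation of this configuration. Rotating $v$ and $w$ rotates the function $r_w-r_v$, so the next lemma holds for rotated fans too.

**Lemma 4.** (a) The function $r_w-r_{w^J}$ is the indicator of $\bigcup_{k\in J}D_k$. Hence $U_{w^J}=\bigcap_{k\in J}U_{w^{\{k\}}}$ for $J\neq\emptyset$. For $k\notin J$, the permutation $w^{J\cup k}$ covers $w^J$.

(b) If $v\ge w$ and $r_v<r_w$ on the whole core, then $v\ge w^{\{k\}}$ for some $k$.

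*Proof.* (a) Write $J=\{k_1<\dots<k_s\}$, with $k_0=0$ and $k_{s+1}=d+1$. The rearranged dots are $(g_{k_{t+1}},h_{k_t})$ for $0\le t\le s$. If $k_t<k<k_{t+1}$, the only dot of the box northwest of leaf $k$ is $(g_{k_{t+1}},h_{k_t})$. Exchanging these two dots is therefore a Bruhat cover. It gives $w^{J\cup k}$ and lowers the rank by one on
$$[g_{k_{t+1}},g_k)\times[h_{k_t},h_k)=D_k\setminus\textstyle\bigcup_{l\in J}D_l.\tag{3}$$
Induct on $|J|$.

(b) Put $\phi=r_w-r_v\ge0$, and suppose $\phi$ has a zero in every $D_k$. We show by induction that it has a zero in $D_1\cap\dots\cap D_k$. For $k=d$ this is a contradiction.

Let $(g,h)\in D_1\cap\dots\cap D_k$ and $(g',h')\in D_{k+1}$ be zeros. One of them lies in $D_1\cap\dots\cap D_{k+1}$ unless $g'<g_{k+1}\le g$ and $h<h_1\le h'$. In that case $w$ has no dot in $(g',g]\times(h,h']$. Counting the dots of $v$ in this rectangle gives
$$\phi(g',h)+\phi(g,h')\le\phi(g,h)+\phi(g',h')=0 .$$
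So $(g',h)$ is the required zero. ∎

### 4.2. A Boolean interval

Let $\Gamma$ be a bipartite graph without isolated vertices, with linearly ordered parts $V_1,V_2$. Write edges as $e=ij$ with $i\in V_1$ and $j\in V_2$. Define a permutation $u$ with one dot $a_i$ for each vertex $i$ and four dots $b_e,b'_e,c_e,d_e$ for each edge $e$, as follows.

From left to right, the dots appear in this order.

- *West columns.* For each $i\in V_1$ in turn: $a_i$, then the triples $c_e,b_e,d_e$ for $e=ij$, by increasing $j$.
- *East columns.* For each $j\in V_2$ in turn: $a_j$, then the $b'_e$ for $e=ij$, by decreasing $i$.

From top to bottom, they appear in this order.

- *North rows.* For each $j\in V_2$ in turn: $a_j$, then the triples $c_e,b'_e,d_e$ for $e=ij$, by increasing $i$.
- *South rows.* For each $i\in V_1$ in turn: $a_i$, then the $b_e$ for $e=ij$, by decreasing $j$.

For a single edge, $u=526413$. We name each row and column after the dot of $u$ that it contains.

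For $i\in V_1$, the dot $a_i$ and the dots $b_e$ with $e\ni i$ occupy consecutive rows and form a fan. Likewise, for $j\in V_2$, the dot $a_j$ and the dots $b'_e$ with $e\ni j$ form a fan in consecutive columns.

Introduce five *moves* $x_e,y_e,z_e,y'_e,x'_e$ for each edge. Given a set $F$ of moves, construct $w_F$ from $u$ in two steps.

1. In the fans just described, flip the leaves $b_e$ with $x_e\in F$ and the leaves $b'_e$ with $x'_e\in F$. If $z_e\in F$, exchange the columns of the dots $c_e$ and $d_e$.
2. If $y_e\in F$, swap the adjacent columns $c_e,b_e$. If $y'_e\in F$, swap the adjacent rows $c_e,b'_e$.

The fans and pairs in step 1 involve disjoint sets of dots, and the swaps in step 2 commute. Transposition exchanges the roles of $V_1,V_2$ and of the primed and unprimed symbols. The rank function changes only in the following places.

> **(∗)** The flips in a fan change it only within the bounding box of that fan. The move $z_e$ changes it only at the four cells in rows $c_e,b'_e$ and columns $c_e,b_e$. The move $y_e$ changes it only in column $c_e$, and $y'_e$ only in row $c_e$.

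**Lemma 5.** We have $\ell(w_F)=\ell(u)+|F|$. For every set $W$ of moves, $F\mapsto w_F$ is a poset isomorphism from $2^W$ to the Bruhat interval $[u,w_W]$.

*Proof.* Each flip in step 1 adds one inversion, by Lemma 4(a). So does $z_e$, because there is no dot in row $b'_e$ and column $b_e$. Just before $y_e$ is applied, column $c_e$ has its dot in a north row and column $b_e$ has its dot in a south row. So $y_e$ adds one inversion, and symmetrically so does $y'_e$. Moreover $w_{F\cup t}$ differs from $w_F$ by a transposition for $t\notin F$, so it covers $w_F$.

The map is injective. Indeed, $y_e\in F$ exactly when the dot in column $c_e$ lies in a south row, and similarly for $y'_e$. After undoing step 2, the other moves are detected by which of $b_e,b'_e,d_e$ have moved.

For $|W|\ge2$, the order complex of the proper part of $2^W$ thus embeds in that of $(u,w_W)$. Both are spheres of dimension $|W|-2$, by (F4). So the embedding is onto. The cases $|W|\le1$ are trivial. ∎

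### 4.3. Constraints

The *constraints* are the following sets of moves:

- for each edge $e$, the four pairs $\{x_e,y_e\}$, $\{y_e,z_e\}$, $\{z_e,y'_e\}$, $\{y'_e,x'_e\}$;
- $C_i=\{x_e:e\ni i\}$ for $i\in V_1$, and $C_j=\{x'_e:e\ni j\}$ for $j\in V_2$.

**Lemma 6.** Let $C$ be a constraint with $F\cap C=\emptyset$. Then $w_F$ has a fan with leaves labelled by $C$, in which flipping $J\subseteq C$ gives $w_{F\cup J}$. Its core $O_C(F)$ is contained in $O_C(\emptyset)$, and $r_{w_F}=r_u$ on $O_C(F)$.

*Proof.* By symmetry there are three cases.

*Case $C=C_i$ with $i\in V_1$.* Take the dots in the south rows of $i$. Step 2 may move a leaf one column to the left, but it preserves the relative order of the dots in these rows. So they form a fan with the required flips. The core lies in row $a_i$. It consists of the cell in column $a_i$ and, if $y_e\notin F$ for the first edge $e$ at $i$, the cell in column $c_e$. By (∗), no move of $F$ affects these cells.

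*Case $C=\{y_e,z_e\}$.* Take the dots in the consecutive columns $c_e,b_e,d_e$. The first lies in row $b'_e$ if $y'_e\in F$, and in row $c_e$ otherwise. The second lies in a south row, and the third is $d_e$. They form a fan whose apex is the first dot. Label the other two by $y_e$ and $z_e$ respectively.

Either move alone exchanges the apex with its leaf, and the two together make the three dots decreasing. The core lies in column $c_e$. It consists of the cell in row $b'_e$ and, if $y'_e\notin F$, the cell in row $c_e$. Again (∗) applies.

*Case $C=\{x_e,y_e\}$ with $e=ij$.* The dot $b_e$ has not moved. By the proof of Lemma 4(a), exactly one dot $\alpha$ in the south rows of $i$ is northwest of $b_e$. Let $\beta$ be the dot in column $c_e$. It lies in one of the three north rows of $e$.

Consider any other dot in the columns from $a_i$ to $b_e$. Either it lies in the south rows of $i$ and is below $b_e$, or it lies in a north row of an edge $ij'$ with $j'<j$ and is above $\beta$. Hence $\alpha,\beta,b_e$ form a rotated fan with apex $b_e$.

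Adding $x_e$ exchanges $\alpha$ with $b_e$. Adding $y_e$ exchanges $\beta$ with $b_e$. Adding both makes the three dots decreasing. The core is the part of column $c_e$ from the row of $\alpha$ to the row just above $b_e$. It is largest when $\alpha=a_i$, as for $F=\emptyset$. It lies in the rectangle (3), so the flips of $F$ do not affect it. By (∗), neither do the other moves of $F$. ∎

Define the filter $Y_C=\{v\in S_n: r_v<r_u\text{ on }O_C(\emptyset)\}$. It contains $w_{\{t\}}$ for every $t\in C$. Lemmas 4–6 give
$$U_{w_F}\cap Y_C=\begin{cases}U_{w_F}&\text{if }F\cap C\ne\emptyset,\\[2pt] \bigcup_{t\in C}U_{w_{F\cup t}}&\text{if }F\cap C=\emptyset.\end{cases}\tag{4}$$
In the second case they also give
$$\bigcap_{t\in J}U_{w_{F\cup t}}=U_{w_{F\cup J}}\qquad(\emptyset\ne J\subseteq C).\tag{5}$$

For a set $\mathcal C$ of constraints, put $U(\mathcal C)=U_u\cap\bigcap_{C\in\mathcal C}Y_C$. By Lemma 3, this is $U_A$ for an ASM $A$. A *transversal* is a set of moves meeting every member of $\mathcal C$. For a set $W$ of moves, put
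$$K_W=K(\{F\subseteq W: F\text{ is a transversal}\}).$$

**Proposition 7.** (a) The filter $U(\mathcal C)$ is the union of the $U_{w_F}$ over all transversals $F$.

(b) We have $H^*(U(\mathcal C),w)=0$ unless $w=w_W$ for some $W$. Moreover,
$$H^{\ell(u)+k}(U(\mathcal C),w_W)\cong H^k(K_W).$$

*Proof.* Part (a) follows by applying (4) repeatedly.

For (b), let $Q$ be a reduced word for a permutation not of the form $w_W$. We show by induction on $|\mathcal C|$ that $K(U_{w_F}\cap U(\mathcal C),Q)$ is acyclic for all $F$. The case $\mathcal C=\emptyset$ is Lemma 1(b).

Remove one constraint from $\mathcal C$. By (4) and (5), our filter is a union of filters such that every intersection of one or more of them is covered by the induction hypothesis. The operation $K(-,Q)$ takes unions to sums and intersections to intersections. Mayer–Vietoris completes the induction.

Now let $w=w_W$. If $W$ is not a transversal, both sides of the isomorphism vanish. Otherwise, by Lemma 5 and (a), $U(\mathcal C)_{<w}$ is dual to the poset of nonempty faces of
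$$\{W\setminus F: F\subseteq W\text{ is a transversal}\}.$$
The augmented chain complex of this simplicial complex is $K_W$, with dimension $|W|-k-1$ placed in degree $k$. Apply Proposition 2. ∎

## 5. Proof of Theorem C

The problem is in NP, since a permutation $v\ge A$ with $\ell(v)\le c$ is a certificate. We reduce from 3-SAT.

Given a formula, let $\Gamma$ be a disjoint union of stars:

- each clause gives a star with center in $V_1$ and one *literal edge* for each of its literals;
- each variable gives a star with center in $V_2$ and two *value edges*, true and false.

In both $V_1$ and $V_2$, order the centers last.

Let $e$ be a literal edge and $f$ a value edge. The north rows of $e$ are above those of $f$, and the west columns of $f$ are left of those of $e$. Let $\gamma_{ef}$ be the cell in row $c_f$ and column $c_e$. Each of $y_e$ and $y'_f$ lowers the rank at this cell by one. By (∗), no other move affects it. Thus
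$$r_u(\gamma_{ef})-r_{w_F}(\gamma_{ef})=|F\cap\{y_e,y'_f\}|.\tag{6}$$

Let $\mathcal C$ consist of the pairs $\{x_e,y_e\}$ for literal edges, the pairs $\{x'_f,y'_f\}$ for value edges, and the sets $C_i$ for all centers $i$. Impose the inequalities defining $U(\mathcal C)$. In addition, impose $r_v(\gamma_{ef})<r_u(\gamma_{ef})$ whenever the value $f$ falsifies the literal $e$. The permutation obtained by making all moves is a solution. So Lemma 3 yields an ASM $A$ in polynomial time.

We claim that $\operatorname{codim}X_A\le\ell(u)+|E|$ if and only if the formula is satisfiable.

Given a satisfying assignment, let $F$ contain:

- $x_e$ for the true literals and $y_e$ for the false ones;
- $x'_f$ for the chosen values and $y'_f$ for the others.

Then $F$ is a transversal of size $|E|$. If $f$ falsifies $e$, then $y_e\in F$ or $y'_f\in F$. By (6), $w_F\ge A$.

Conversely, let $v\ge A$ have length at most $\ell(u)+|E|$. By Proposition 7(a), $v\ge w_F$ for a transversal $F$. The $|E|$ chosen edge pairs are disjoint. Therefore $v=w_F$, and $F$ contains exactly one move from each pair.

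Give each variable a value $f$ with $x'_f\in F$, so that $y'_f\notin F$. Each clause has a literal $e$ with $x_e\in F$, so that $y_e\notin F$. By (6), no chosen value falsifies $e$. Hence the formula is satisfied. ∎

## 6. Proof of Theorem D

Let $\operatorname{Ind}\Gamma$ be the complex of independent sets of $\Gamma$. By Hochster's formula,
$$\rho(\Gamma)=\max\{s:\widetilde H^{s-1}(\operatorname{Ind}\Gamma[V'];\kappa)\ne0\text{ for some }V'\subseteq V\}.$$
Thus $\rho$ does not increase on passing to an induced subgraph. Adding a disjoint edge raises it by one, by suspension. Deleting a vertex lowers it by at most one, by the link–deletion sequence.

Let $\mathcal C$ be the set of all constraints, and let $U_A=U(\mathcal C)$. By Corollary B(1) and Proposition 7, we must prove
$$\max\{k:H^k(K_W)\ne0\text{ for some }W\}=3|E|+\rho(\Gamma).\tag{7}$$

**Step 1: one edge.** Let $N$ be a set of vertices of the path $x-y-z-y'-x'$. Let $L(N)$ be the complex $K(\mathcal F)$, where $\mathcal F$ is the family of vertex covers contained in the complement of $N$.

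If $N$ is not independent, then $L(N)=0$. Otherwise the neighbors of $N$ are forced into the cover, and the remaining vertices form a union of paths. The vertex cover complex of a path on $1$ or $4$ vertices is acyclic. For $2,3,5$ vertices its cohomology is $\kappa$ in degree $1,2,3$ respectively. This gives the following table.

| $N$ | $H^*(L(N))$ |
|---|---|
| $\emptyset,\ \{x\},\ \{x'\},\ \{y\},\ \{y'\},\ \{x,y'\},\ \{x',y\},\ \{y,y'\}$ | $\kappa$ in degree $3$ |
| $\{x,z,x'\}$ | $\kappa$ in degree $2$ |
| all others | $0$ |

The projections $L(\emptyset)\to L(\{x\})$ and $L(\{y'\})\to L(\{x,y'\})$ are quasi-isomorphisms. Indeed, their kernels are shifted cover complexes of paths on $4$ vertices and $1$ vertex. By symmetry, every projection between non-acyclic $L(N)$'s that adds $x$ or $x'$ to $N$ is a quasi-isomorphism.

**Step 2: the whole graph.** Fix $W$. For $T\subseteq V$, let $N_e(T)$ be the set of moves of $e$ that lie outside $W$ or in $\bigcup_{i\in T}C_i$. Put $L_T=\bigotimes_eL(N_e(T))$. The signed projections give a sequence
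$$0\to K_W\to L_\emptyset\to\bigoplus_{|T|=1}L_T\to\bigoplus_{|T|=2}L_T\to\cdots.\tag{8}$$
It is exact, because the part of $\bigoplus_TL_T$ belonging to a basis element $F$ is the augmented cochain complex of the simplex on $\{i:F\cap C_i=\emptyset\}$.

Call $T$ *admissible* if $L_T$ is not acyclic. If no $T$ is admissible, then $K_W$ is acyclic, so assume some $T$ is. Put $Z=\{e:z_e\notin W\}$. By the table, admissibility amounts to the following conditions.

- An edge $e=ij\in Z$ requires $i\in T$ if $x_e\in W$, and requires $j\in T$ if $x'_e\in W$.
- An edge $e\notin Z$ with $N_e(\emptyset)=\emptyset$ forbids $T$ from containing both of its ends.
- Any other edge $e\notin Z$ excludes one specified end from $T$, or excludes each of its ends.

Let $T_0$ be the set of required vertices. Let $V'$ be the set of $i\notin T_0$ for which $T_0\cup i$ is admissible. Let $\Gamma'$ be $\Gamma[V']$ with the edges of $Z$ removed. The admissible sets are exactly the sets $T_0\cup T'$ with $T'$ independent in $\Gamma'$.

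For admissible $T$, the cohomology of $L_T$ is $\kappa$ in degree $3|E|-|Z|$. By Step 1, the projections from $L_{T_0}$ identify all these lines compatibly. So (8) yields
$$H^{\,3|E|-|Z|+|T_0|+s}(K_W)\cong\widetilde H^{s-1}(\operatorname{Ind}\Gamma';\kappa)\quad\text{for all }s.\tag{9}$$

**Step 3: the lower bound.** Choose any subset $V'\subseteq V$. Form $W$ from the set of all moves by omitting, for each edge $e=ij$, the move $y_e$ if $i\notin V'$ and the move $y'_e$ if $j\notin V'$. Then $Z$ and $T_0$ are empty, and $\Gamma'=\Gamma[V']$. So (9) gives "$\ge$" in (7).

**Step 4: the upper bound.** Suppose the group in (9) is nonzero. Let $m$ be the number of edges of $Z$ inside $V'$. Deleting one end of each from $\Gamma'$ leaves an induced subgraph of $\Gamma[V']$. Hence
$$s\le\rho(\Gamma')\le\rho(\Gamma[V'])+m.$$

Call a component of $\Gamma[T_0]$ *special* if it contains an edge and has no neighbor in $V'$. Let $c$ be the number of special components. The set $V'$ and one edge from each special component induce the disjoint union of $\Gamma[V']$ and $c$ edges. Hence
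$$\rho(\Gamma[V'])+c\le\rho(\Gamma).$$

Every edge inside $T_0$ or between $T_0$ and $V'$ belongs to $Z$, because its two ends lie in a common admissible set. Also, every vertex of $T_0$ lies on an edge of $Z$. So a component of $\Gamma[T_0]$ with $t$ vertices meets at least $t-1$ edges of $Z$, and at least $t$ unless it is special. No edge meets two components, and none of these edges lies inside $V'$. Hence
$$|T_0|-c+m\le|Z|.$$

The three displayed inequalities give $|T_0|+s-|Z|\le\rho(\Gamma)$. This proves (7).

**Step 5: the characteristic.** We use a known way of realizing suspensions by bipartite graphs; see [NR, DK]. Let $\Sigma$ triangulate a disc attached to a circle by a map of prime degree $p$. Let $V_1$ be its set of vertices and $V_2$ its set of nonempty faces. Join a vertex to each face not containing it.

Consider the subgraph induced on $V_1'\sqcup V_2'$. If either part is empty, its independence complex is a simplex, possibly the empty one. Otherwise that complex is the union of the simplex on $V'_1$ and the closed stars of the elements of $V'_2$. The union of these stars is contractible, by the nerve lemma. It meets the simplex in
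$$\Sigma'=\{\sigma\subseteq V'_1:\sigma\text{ lies in a member of }V'_2\}.$$
So the independence complex is homotopy equivalent to the suspension of $\Sigma'$.

Each $\Sigma'$ is a subcomplex of $\Sigma$, and every nonempty subcomplex occurs. Since $\dim\Sigma=2$, the group $H_2(\Sigma';\kappa)$ embeds in $H_2(\Sigma;\kappa)$. The latter is nonzero exactly in characteristic $p$. Also, $\Sigma$ contains a circle. Therefore $\rho_\kappa(\Gamma)=4$ in characteristic $p$, and $\rho_\kappa(\Gamma)=3$ in every other characteristic.

Call the resulting ASM $A_p$. Take the direct sum of the $1\times1$ ASM and $g(p)$ copies of $A_p$ for each $p$. Corollary B(4) and the Auslander–Buchsbaum formula give the last assertion of Theorem D. ∎
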